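\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\LL}{\mathcal{L}}
\renewcommand{\a}{\alpha}
\renewcommand{\k}{\kappa}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Contraction of surfaces: a short proof]{A short proof of the contraction of surfaces\\ in hyperbolic space and in the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu, Li, Wei and Zhou proved that closed surfaces with positive scalar curvature in $\HH^3$, and strictly convex surfaces in $\Sp^3$, shrink to round points when they move by suitable powers of the mean, scalar or Gauss curvature. We give a short proof of their theorems. Parametrizing the level curves of the pinching function by the speed reduces the pinching estimate for all five flows to two elementary inequalities. The convergence argument uses no regularity theory for degenerate equations. For the flow by $H^\a$ in $\HH^3$, the proof also extends the range $\a\in[1,4]$ to $\a\in[1,5]$.
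\end{abstract}

\maketitle

\section{Introduction}
Write $\R^3(c)$ for the hyperbolic space $\HH^3$ if $c=-1$ and for the unit sphere $\Sp^3$ if $c=1$. Given a smooth immersion $X_0:M^2\to\R^3(c)$ of a closed connected surface, we study the surfaces $M_t=X(M,t)$ determined by
\begin{equation}\label{flow}
\frac{\partial}{\partial t}X=-F\nu,\qquad X(\cdot,0)=X_0 .
\end{equation}
Here $\nu$ is the outer unit normal, and the speed $F$ depends on the principal curvatures $\k_1\ge\k_2$ through either $H=\k_1+\k_2$ or $K=\k_1\k_2$. The scalar curvature of $M_t$ is $2(K+c)$.

\subsection{Background}
In Euclidean space, Huisken \cite{Hui84} showed that mean curvature flow takes convex hypersurfaces to round points, and Andrews \cite{And94} did the same for many speeds of degree one. For surfaces in $\R^3$ and speeds of higher degree, this was proved by Andrews \cite{And99} for $F=K$, by Schulze and Schn\"urer \cite[Appendix]{Sch06} for $F=H^\a$ with $\a\in[1,5]$, and by Andrews and Chen \cite{AC12} for $F=K^\a$ with $\a\in[1/2,1]$. These proofs rest on a bound for $F(\k_1-\k_2)/K$, which is identified in \cite{AC12} as a conserved quantity of the reaction terms.

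In $\HH^3$, Andrews and Chen \cite{AC17} treated surfaces with positive scalar curvature moving by $H$ or by $K-1$. In the sphere, Gerhardt \cite{Ger15} treated a class of speeds of degree one, and McCoy \cite{McC18} the flow of surfaces by $K$. Hu, Li, Wei and Zhou \cite{HLWZ} then obtained the results on powers of these speeds that we reprove here.

Two later works are related. Chen and Huang \cite{CH24} proved convergence to a round point for $F=K^\a$, $\a>1/(n+2)$, in space forms of dimension $n+1$. Their approach uses entropy and the classification of self-similar solutions, and is particular to Gauss curvature. Luo, Wei and Zhou \cite{LWZ26} studied speeds of degree one for hypersurfaces with positive sectional curvature in $\HH^{n+1}$, $n\ge3$.

\subsection{Main results}
\begin{theo}\label{thm-H}
Suppose that $M_0\subset\HH^3$ has positive scalar curvature, and let $F$ be one of
\begin{itemize}
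\item[(i)] $H^\a$, $\a\in[1,5]$;
\item[(ii)] $(K-1)^\a$, $\a\in[1/2,1]$;
\item[(iii)] $K^\a$, $\a\in[1/2,1]$.
\end{itemize}
Then \eqref{flow} has a unique smooth solution, and its maximal existence time $T$ is finite. The surfaces $M_t$ keep positive scalar curvature and shrink to a point $x_*$ as $t\to T$. Let $u(\cdot,t):\Sp^2\to\R$ be the radial function of $M_t$ about $x_*$, and let $\Theta(t)$ be the radius of the geodesic sphere that moves by \eqref{flow} and disappears at time $T$. Then $u/\Theta$ is uniformly bounded and tends to $1$ in $C^\infty(\Sp^2)$ as $t\to T$.
\end{theo}

\begin{theo}\label{thm-S}
Suppose that $M_0\subset\Sp^3$ is strictly convex, and let $F$ be one of
\begin{itemize}
\item[(i)] $H^\a$, $\a\in[1,5]$;
\item[(ii)] $K^\a$, $\a\in[1/2,1]$.
\end{itemize}
Then the conclusions of Theorem \ref{thm-H} hold, with strict convexity in place of positive scalar curvature.
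\end{theo}

These are Theorems 1.1 and 1.2 of \cite{HLWZ}, except that Theorem \ref{thm-H}(i) is proved there only for $\a\le4$.

\subsection{Discussion of the proof}
Put $k=1$ in $\HH^3$ and $k=0$ in $\Sp^3$. We bound
\begin{equation}\label{G}
G=\frac{F(\k_1-\k_2)}{K-k}.
\end{equation}
The square of $G$ is the test function of \cite{HLWZ}, which goes back to \cite{And99,Sch06,AC12,AC17}. In \cite{HLWZ} its evolution equation is expanded, and the gradient terms in $\HH^3$ are controlled by checking the signs of more than seventy polynomials. The spherical flows are handled separately, in part by appeal to \cite{Sch06}.

We never compute the Hessian of $G$. At a maximum point we regard $G\le\Lambda$ as a pair of inequalities $\k_1\le\phi_1$, $\k_2\ge\phi_2$, where $\phi_1,\phi_2$ are functions of the speed. We insert these in the Gauss--Codazzi identity that underlies Hilbert's classical lemma on Weingarten surfaces. The gradient terms then have coefficients
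\[
\phi_2''+\frac{2(\phi_2')^2}{\phi_1-\phi_2}\qquad\text{and}\qquad\frac{2(\phi_1')^2}{\phi_1-\phi_2}-\phi_1''.
\]
They solve a $2\times2$ linear system (\S\ref{sec2}), from which we obtain their signs in both ambient spaces at once (\S\ref{sec3}, \S\ref{sec4}). The preservation of $K>k$ comes out as a by-product (\S\ref{sec5}).

For convergence (\S\ref{sec6}) we combine known ideas so as to avoid the porous medium estimates and the iteration used in \cite{HLWZ}. The upper speed bound is Tso's \cite{Tso85}. For speeds of degree greater than one we first show that $M_t$ is nearly a sphere, following the strategy of Andrews and McCoy \cite{AM12}. The lower speed bound then follows from a test function of the type used by Guan and Ni \cite{GN17}; see also \cite{LWZZ26}. For degree one we use the Harnack inequality as in \cite{And94}, and then the familiar strong maximum principle argument on a blow-up limit. No result of \cite{HLWZ}, and no Euclidean pinching or convergence theorem for these flows, is used.

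\section{Evolution equations}\label{sec2}

\subsection{Notation}
Let $w=\k_1-\k_2$ and
\[
\Gamma=\{(\k_1,\k_2):\ \k_1\ge\k_2>0,\ K>k\}.
\]
In both theorems the curvatures of $M_0$ lie in $\Gamma$. A closed connected surface with positive principal curvatures is an embedded sphere bounding a compact convex body, which lies in an open hemisphere if $c=1$ \cite{dCW70}.

Write $F=f(\k_1,\k_2)$ and $\dot f^i=\partial f/\partial\k_i$. Since $\dot f^i>0$ on $\Gamma$, the flow is parabolic and has a unique short-time solution. Let $[0,T)$ be the largest interval on which a smooth solution exists with curvatures in $\Gamma$. The bodies $\Omega_t$ bounded by $M_t$ decrease with $t$. We set
\[
\LL=\partial_t-\dot F^{ij}\nabla_i\nabla_j,\qquad Q=\dot f^1\k_1^2+\dot f^2\k_2^2,
\]
where $\dot F^{ij}=\partial F/\partial h_{ij}$ equals $\dot f^i\delta^{ij}$ in a principal frame.

\subsection{Evolution equations}
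The formulas of this subsection also hold for $c=0$. The Weingarten map satisfies $\partial_th_i^j=\nabla_i\nabla^jF+F(h_i^lh_l^j+c\delta_i^j)$, and therefore
\begin{equation}\label{LF}
\LL F=F\big(\dot f^1(\k_1^2+c)+\dot f^2(\k_2^2+c)\big).
\end{equation}
The bracket is a positive multiple of $\k_1^2+\k_2^2+2c$ or of $H(K+c)$. Thus $\LL F\ge0$, and $\min_{M_t}F$ is non-decreasing.

Where $w>0$ the functions $\k_i$ are smooth, and in an orthonormal principal frame
\begin{gather}
\partial_t\k_i=\nabla_i\nabla_iF+F(\k_i^2+c),\label{dtk}\\
\nabla_2\nabla_2\k_1-\nabla_1\nabla_1\k_2=(K+c)w+\frac2w\big((\nabla_1\k_2)^2+(\nabla_2\k_1)^2\big).\label{Hilbert}
\end{gather}
To see \eqref{Hilbert}, use the Codazzi equation and the second variation of a simple eigenvalue:
\[
\nabla_2\nabla_2\k_1=\nabla_2\nabla_2h_{11}+\frac2w(\nabla_1\k_2)^2,\qquad
\nabla_1\nabla_1\k_2=\nabla_1\nabla_1h_{22}-\frac2w(\nabla_2\k_1)^2.
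\]
Then apply Simons' identity $\nabla_2\nabla_2h_{11}-\nabla_1\nabla_1h_{22}=(K+c)w$.

\subsection{The gradient terms}
Consider $G$ as a function on $\Gamma\cap\{w>0\}$. The vector $\xi=(\dot f^2,-\dot f^1)$ is tangent to the level curves of $f$. In this direction $\k_1$ increases, $\k_2$ decreases and $K$ does not increase, so $dG(\xi)>0$. Hence, for $\Lambda>0$, the level set $\{G=\Lambda\}$ is locally a smooth curve $(\phi_1(b),\phi_2(b))$ parametrized by $b=F/\Lambda$, and near this curve
\begin{equation}\label{equiv}
G\le\Lambda\iff\k_1\le\phi_1(F/\Lambda)\iff\k_2\ge\phi_2(F/\Lambda).
\end{equation}
Along the curve we regard $\k_i,H,K,w$ as functions of $b$ and denote $d/db$ by a prime. The equation of the curve is
\begin{equation}\label{curve}
K-k=bw.
\end{equation}
Put $p=\phi_1'$, $q=\phi_2'$ and
\[
A=b+\k_1=\frac{\k_1^2-k}{w},\qquad B=b-\k_2=\frac{\k_2^2-k}{w},\qquad
Z_1=q'+\frac{2q^2}{w},\qquad Z_2=\frac{2p^2}{w}-p'.
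\]
Differentiating \eqref{curve}, and using $k\ge0$, we find
\begin{equation}\label{first}
Aq-Bp=w,\qquad \frac Bb=\frac{\k_2^2-k}{K-k}\le\frac{\k_2}{\k_1}.
\end{equation}

\begin{pro}\label{pro-max}
Suppose that $G(\cdot,t)$ attains its maximum $\Lambda>0$ at a point where $Z_1,Z_2,K'\ge0$. Then $\partial_tG\le0$ at this point.
\end{pro}
\begin{proof}
Regard $b=F/\Lambda$ as a function on $M_t$. By \eqref{equiv}, at the given point $\k_1-\phi_1(b)$ has a local maximum and $\k_2-\phi_2(b)$ has a local minimum. So $\nabla\k_1=p\nabla b$, $\nabla\k_2=q\nabla b$, and
\[
\nabla_2\nabla_2\k_1\le p\nabla_2\nabla_2b+p'(\nabla_2b)^2,\qquad
\nabla_1\nabla_1\k_2\ge q\nabla_1\nabla_1b+q'(\nabla_1b)^2.
\]
Substitution in \eqref{Hilbert} gives
\[
p\nabla_2\nabla_2b-q\nabla_1\nabla_1b\ge(K+c)w+Z_1(\nabla_1b)^2+Z_2(\nabla_2b)^2\ge(K+c)w.
\]
The covector $(q,-p)$ annihilates the tangent $(p,q)$ of the level curve, and its value on $\xi$ is $p\dot f^1+q\dot f^2=\Lambda>0$. It is therefore a positive multiple of $dG$. By \eqref{first} we have $q(\k_1^2-k)-p(\k_2^2-k)=w^2$, so \eqref{dtk} and \eqref{curve} yield
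\[
\frac{q\,\partial_t\k_1-p\,\partial_t\k_2}{\Lambda}\le-(K+c)w+b\big(w^2-(c+k)w'\big)=-(c+k)K'.
\]
This is non-positive because $c+k\ge0$.
\end{proof}

The $Z_i$ are computed most easily with the operator $D\psi=\psi''-2\psi'w'/w$.

\begin{lem}\label{lem-id}
Along a level curve of $G$,
\begin{gather}
Z_1-Z_2=DH,\qquad Z_1+Z_2=\frac{4pq}w-Dw,\qquad \k_1Z_1-\k_2Z_2=DK=b\,Dw,\label{id1}\\
AZ_1+BZ_2=\frac{4bpq}w.\label{id2}
\end{gather}
\end{lem}
\begin{proof}
Since $w'=p-q$, we have $Z_1=D\k_2+2pq/w$ and $Z_2=-D\k_1+2pq/w$. This gives the first two identities. For the third, apply the rule $D(\psi\eta)=\psi D\eta+\eta D\psi+2\psi'\eta'$ to $K=\k_1\k_2$ and to $K=k+bw$. Adding $b$ times the second identity to the third gives \eqref{id2}.
\end{proof}

\section{Flow by powers of mean curvature}\label{sec3}

\begin{pro}\label{pro-H}
If $F=H^\a$ with $\a\in[1,5]$, then $Z_1,Z_2,K'\ge0$ on every level curve of $G$.
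\end{pro}
\begin{proof}
Here $H'=H/(\a b)$ and $H''=(1-\a)(H')^2/H$. Set
\[
x=\frac wH,\qquad y=\frac{2b}H,\qquad n=x+y,\qquad z=\frac{w'}{H'},\qquad E=(\a-1)x+2z.
\]
Then $A/b=(n+1)/y$ and $B/b=(n-1)/y$. The two relations in \eqref{first} become
\begin{equation}\label{xy}
z=\frac{1-\a xy}{n},\qquad 0<y\le\frac{1-x^2}{2x},
\end{equation}
where $0<x<1$. In particular $xz<1$, so $2K'=HH'(1-xz)>0$.

We have $4pq=(H')^2(1-z^2)$ and $DH=-(H')^2E/w$. Solving \eqref{id2} together with $Z_1-Z_2=DH$, and noting that $A+B=w+2b>0$, we see that $Z_1$ and $Z_2$ are positive multiples of
\[
Y_1=1-z^2-\frac{n-1}yE,\qquad Y_2=1-z^2+\frac{n+1}yE.
\]
We show that $Y_1,Y_2\ge0$ for all $x,y,z$ as in \eqref{xy} and all $\a\in[1,5]$.

\smallskip
\emph{The sign of $Y_1$.} Let $\theta=(n-1)/y$ and $\sigma=x\theta$. The bound on $y$ says that $\theta\le(1-x)/(1+x)$, and so $\sigma<1/5$. Complete the square and substitute $y=(1-x)/(1-\theta)$ in $z$ to get
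\[
Y_1=1+\theta^2-(\a-1)\sigma-\zeta^2,\qquad \zeta:=z+\theta=\frac{P-\sigma\theta}{1-\sigma},
\]
where $P=1-\a x(1-x)\in[-\frac14,1]$. There are three cases.
\begin{itemize}
\item If $\theta\le0$, then $\zeta$ is a convex combination of $P$ and $\theta$. So $\zeta^2\le1+\theta^2$, while $\sigma\le0$.
\item If $\theta>0$ and $\zeta\ge0$, then $P\le1-\a\sigma$ gives $\zeta\le\frac{1-\a\sigma}{1-\sigma}\le1-(\a-1)\sigma\le1$. So $\zeta^2\le1-(\a-1)\sigma$.
\item If $\theta>0$ and $\zeta<0$, then $|\zeta|\le\frac5{16}+\frac\theta4$. So $\zeta^2\le\frac15+\theta^2$, while $(\a-1)\sigma\le\frac45$.
\end{itemize}
In each case $Y_1\ge0$.

\smallskip
\emph{The sign of $Y_2$.} For fixed $x$ and $y$, both $z$ and $E$ are affine in $\a$, so $Y_2$ is concave in $\a$. At $\a=1$ we have $E=2z>0$ and hence $Y_2\ge Y_1\ge0$. At $\a=5$,
\[
\frac{n^2}{y^2}Y_2=1-6x-25x^2+\frac{2(1-x)(1+4x)}{y}+\frac{1+4x-x^2+2x^3}{y^2}+\frac{2x(1+x)(1+2x^2)}{y^3}.
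\]
The right side decreases in $y$, so we may take $y=(1-x^2)/(2x)$, which is the case $k=0$ considered in \cite{Sch06}. After multiplication by $(1-x)^3(1+x)$ it then equals
\[
1-4x-5x^2+24x^3+19x^4-36x^5+25x^6=\big(1-2x-\tfrac92x^2+3x^3\big)^2+x^4\big(\tfrac{43}4-9x+16x^2\big)>0.\qedhere
\]
\end{proof}

\section{Flows by powers of scalar curvature and Gauss curvature}\label{sec4}

The remaining three speeds have the form $F=(K-k_0)^\a$ with $k_0\in\{0,k\}$.

\begin{pro}\label{pro-K}
If $F=(K-k_0)^\a$ with $\a\in[1/2,1]$, then $Z_1,Z_2,K'\ge0$ on every level curve $\{G=\Lambda\}$ with $\Lambda\ge5$.
\end{pro}
\begin{proof}
Let $m=1/\a\in[1,2]$. Then
\[
K=k_0+(\Lambda b)^m,\qquad w=\Lambda^mb^{m-1}-\frac{k-k_0}b.
\]
So $K'>0$, $w'\ge0$ and $w''\le0$, and $N:=-Dw\ge2(w')^2/w$. By \eqref{id1},
\[
HZ_1=\frac{4\k_2pq}w-BN,\qquad \k_2Z_2=\k_1Z_1+bN.
\]
It therefore suffices to prove
\begin{equation}\label{goal}
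4\k_2pq\ge BwN.
\end{equation}
From \eqref{first} and $p-q=w'$ we get $Hp=w+Aw'>0$ and $Hq=w+Bw'$.

Suppose that $B\le0$. If $q\ge0$, then \eqref{goal} is clear. If $q<0$, then $p<w'$ and $-Hq\le|B|w'$. Since $H\ge2\k_2$, this gives $-4\k_2pq\le2|B|(w')^2\le|B|wN$, which is \eqref{goal}.

Suppose that $B>0$, and put $\mu=bw'/w\ge0$. We have $b>\k_2$, and $\k_2b\ge\k_1B$ by \eqref{first}. Hence
\[
4\k_2pq=\frac{4w^2}{b^2H^2}\,\k_2(b+\mu A)(b+\mu B)\ge\frac{4Bw^2}{b^2H^2}(\k_2+\mu\k_1)(\k_1+\mu\k_2)\ge\frac{Bw^2}{b^2}\,4\mu,
\]
because $(\k_2+\mu\k_1)(\k_1+\mu\k_2)=\mu H^2+(1-\mu)^2K$. On the other hand, $bN=-DK$, $K'=(1+\mu)w$ and $bK''=(m-1)K'$ give
\[
BwN=\frac{Bw^2}{b^2}(1+\mu)(2\mu-m+1).
\]
So \eqref{goal} holds if $\mu\le1$. Since $\mu=m-1+m(k-k_0)/(K-k)$, the case $\mu>1$ occurs only for $F=K^\a$ in $\HH^3$. There $B>0$ forces $b>\k_2>1$, so that $K\ge K^\a=\Lambda b>5$ and $\mu\le m-\frac12\le\frac32$. Then $(1+\mu)(2\mu-m+1)\le\frac52(\mu+\frac12)\le4\mu$, and \eqref{goal} holds again.
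\end{proof}

\section{Curvature pinching}\label{sec5}

Let $f_0=H^\a$ if $F=H^\a$, and let $f_0=K^\a$ otherwise. Denote by $\beta\ge1$ the degree of homogeneity of $f_0$. From now on $C$ denotes positive constants depending only on $M_0$ and $F$, and $\psi\asymp\eta$ means $\eta/C\le\psi\le C\eta$.

\begin{theo}\label{thm-pinch}
For each of the flows in Theorems \ref{thm-H} and \ref{thm-S}, we have $G\le\max\{5,\max_{M_0}G\}$ on $[0,T)$. Moreover,
\begin{equation}\label{pinch}
K-k\ge\frac1C,\qquad \k_1\le C\k_2,\qquad w\le CH^{2-\beta}.
\end{equation}
\end{theo}
\begin{proof}
By Propositions \ref{pro-max}, \ref{pro-H} and \ref{pro-K}, $\partial_tG\le0$ at every spatial maximum where $G\ge5$. The maximum principle gives the bound on $G$.

Recall that $\min_{M_t}F$ is non-decreasing. If $F$ is a function of $K$, this gives the first inequality in \eqref{pinch}. If $F=H^\a$, it gives $w\le C(K-k)$ and
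\[
0<\min_{M_0}H^2-4k\le H^2-4k=w^2+4(K-k),
\]
so the first inequality holds in this case too. Consequently $F\ge K^{\beta/2}/C$, and
\[
w\le CK/F\le CK^{1-\beta/2}\le C\sqrt K.
\]
Thus $\k_1\le C\k_2$ and $H\asymp\sqrt K$, and the last inequality follows.
\end{proof}

We will use the following consequences of \eqref{pinch} without comment:
\[
\k_i\asymp H\ge1/C,\qquad F\asymp H^\beta,\qquad \dot f^i\asymp H^{\beta-1},\qquad Q\asymp HF.
\]

\section{Convergence}\label{sec6}

Let $\rho_-(t)$ and $\rho_+(t)$ be the inradius and circumradius of $\Omega_t$. We quote three standard results.
\begin{enumerate}
\item[(a)] \emph{Comparison of radii} \cite[Theorem 5.1, Lemma 5.4]{And94}. If a closed strictly convex surface in $\R^3$ satisfies $\k_1\le C_1\k_2$ everywhere, then the ratio of its circumradius to its inradius is bounded in terms of $C_1$.
\item[(b)] \emph{Harnack inequality} \cite{KS80}. A positive solution of a linear uniformly parabolic equation on $\Sp^2\times[0,1]$ has its maximum at time $1/2$ bounded by a multiple of its minimum at time $1$. The multiple depends only on the ellipticity constants and on bounds for the coefficients.
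\item[(c)] \emph{Regularity} \cite[Theorem 5]{And04}. Let $u_t=\mathcal F(D^2u,Du,u,x,t)$ be a uniformly parabolic equation in two space variables, with $\mathcal F$ Lipschitz. Then bounds for $u$, $Du$, $D^2u$ and $u_t$ imply interior parabolic $C^{2,\gamma}$ bounds. If $\mathcal F$ is smooth, Schauder theory then bounds all derivatives.
\end{enumerate}
Our speeds are increasing functions of the concave functions $H$ and $\sqrt K$, so for them (c) also follows from \cite{KS80} and \cite{Caf89}; see \cite[\S4]{And04}.

A projective chart (the Klein model or the gnomonic projection) is bi-Lipschitz on compact sets. It maps geodesics to lines, and so it multiplies the second fundamental form at each point by a positive number. Hence \eqref{pinch} and (a) give
\begin{equation}\label{radii}
\rho_+(t)\le C\rho_-(t).
\end{equation}

Let $\sn=\sinh$ if $c=-1$, $\sn=\sin$ if $c=1$, and $\cs=\sn'$. For $x_0\in\Omega_0$ put $r=\dist(x_0,\cdot)$ and $\chi=\sn(r)\langle\partial_r,\nu\rangle$. If $B_\rho(x_0)\subset\Omega_t$, convexity gives $\chi\ge\sn\rho$ on $M_t$. This also bounds the gradient of the radial function of $M_t$ about $x_0$.

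View $\R^3(c)$ as a quadric in $\R^4$ or $\R^{3,1}$. Then $\chi=-\langle x_0,\nu\rangle$ and $\cs r=c\langle x_0,X\rangle$. The Weingarten equations and $\partial_t\nu=\nabla F+cFX$ give $\LL\nu=Q\nu+c(F+\sum\dot f^i\k_i)X$. Therefore
\begin{equation}\label{Lchi}
\LL\chi=Q\chi-\Big(F+\sum\dot f^i\k_i\Big)\cs r\ge Q\chi-CF.
\end{equation}

Finally, the distance from an interior point to $M_t$ decreases at rate at least $\min_{M_t}F$. So
\begin{equation}\label{dist}
\dist(x_0,M_{t_1})\ge\int_{t_1}^{t_2}\min_{M_t}F\,dt\qquad\text{if }t_1<t_2\text{ and }x_0\in\Omega_{t_2}.
\end{equation}

\subsection{Contraction to a point}
\begin{pro}\label{pro-point}
The time $T$ is finite, $\Omega_t$ shrinks to a point $x_*$ as $t\to T$, and $H\le C/\rho_-(t)$ on $M_t$.
\end{pro}
\begin{proof}
Since $F\ge1/C$, \eqref{dist} shows that $T<\infty$. Fix $t_1<T$, let $x_0$ be the centre of an inball of $\Omega_{t_1}$, and put $a=\frac12\sn\rho_-(t_1)$. On $[0,t_1]$ we have $2a\le\chi\le C$. If $\varphi=F/(\chi-a)$ attains its maximum over $M\times[0,t_1]$ at a positive time, then at that point \eqref{LF} and \eqref{Lchi} give
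\[
0\le(\chi-a)\frac{\LL F}F-\LL\chi\le-aQ+CF.
\]
So $H\le C/a$ and $\varphi\le Ca^{-\beta-1}$ there. The same bound for $\varphi$ holds at $t=0$. At time $t_1$ we have $\chi\le Ca$ by \eqref{radii}. Hence $F\le Ca^{-\beta}$, that is, $H\le C/\rho_-(t_1)$.

If $\rho_-$ did not tend to zero, all the $\Omega_t$ would contain a fixed ball, and by \eqref{pinch} the curvatures would stay in a compact subset of $\Gamma$. Applying (c) to the radial function about the centre of this ball, we could continue the solution past $T$. Thus $\rho_-\to0$, and $\rho_+\to0$ by \eqref{radii}.
\end{proof}

In particular, $T$ is the maximal existence time. A geodesic sphere of small radius $r$ has principal curvatures $\cs r/\sn r$, and so it disappears after time
\begin{equation}\label{life}
(1+o(1))\,\tau r^{\beta+1},\qquad \tau:=\frac1{(\beta+1)f_0(1,1)}.
\end{equation}
Comparison with inscribed and circumscribed spheres gives $\rho_-\le\Theta\le\rho_+$. From now on $t$ is close to $T$, and we have
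\begin{equation}\label{scale}
\rho_\pm\asymp\Theta\asymp(T-t)^{1/(\beta+1)},\qquad H\le C/\Theta.
\end{equation}

\subsection{Convergence of the rescaled solution}
\begin{lem}\label{lem-round}
If $\beta>1$, then $\dist(x_*,M_t)\ge\Theta(t)/2$ for $t$ close to $T$.
\end{lem}
\begin{proof}
Let $t_j\to T$. In the projective chart centred at $x_*$, the metric and the second fundamental form of $M_{t_j}$ change only by factors $1+o(1)$. Dilate the image of $\Omega_{t_j}$ by $1/\Theta(t_j)$. By \eqref{scale} we obtain Euclidean convex bodies with inradius and circumradius comparable to $1$ and with bounded curvatures. The difference of their principal curvatures tends to zero uniformly, because
\[
\Theta w\le C\Theta H^{2-\beta}\le C(\Theta+\Theta^{\beta-1}).
\]

A subsequence converges to a convex body, and the boundaries converge locally in $C^1$ as graphs. Up to sign, the Weingarten matrix of the graph of $v$ is the Jacobian of $V=Dv/\sqrt{1+|Dv|^2}$. So in the limit $\partial_1V_2=\partial_2V_1=0$ and $\partial_1V_1=\partial_2V_2$ as distributions. Differentiating once more shows that $\partial_1V_1$ is constant, so the limit graph is a piece of a sphere or a plane. The limit body is therefore a ball, and its radius is $1$ since $\rho_-\le\Theta\le\rho_+$.

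Thus for every $\varepsilon>0$ and all $t$ close to $T$ there is a point $x_t$ with
\[
B_{(1-\varepsilon)\Theta(t)}(x_t)\subset\Omega_t\subset B_{(1+\varepsilon)\Theta(t)}(x_t).
\]
Let the outer sphere flow until time $T$. It still encloses $x_*$, and by \eqref{life} its radius is then at most $\Theta(t)/4$ if $\varepsilon$ is small and $t$ is close to $T$. The lemma follows.
\end{proof}

\begin{pro}\label{pro-lower}
For $t$ close to $T$ we have $\k_i\asymp1/\Theta$ and $u\asymp\Theta$.
\end{pro}
\begin{proof}
It is enough to prove $F\ge\Theta^{-\beta}/C$. Indeed, \eqref{dist} with $x_0=x_*$ then gives $u\ge\Theta/C$, and the upper bounds follow from \eqref{scale}.

Suppose that $\beta>1$, and define $\chi$ with $x_0=x_*$. By Lemma \ref{lem-round}, $\chi\asymp\Theta$, so the function $\psi=F\chi^{\beta+1}/\Theta$ is comparable to $F\Theta^\beta$. For positive $\eta$ we have $\LL\log\eta\ge\LL\eta/\eta$. Hence $\LL F\ge0$ and \eqref{Lchi} give
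\[
\LL\log\psi\ge-\frac{CF}\chi-\frac1\Theta\frac{d\Theta}{dt}\ge\Big(\frac1C-C\psi\Big)\Theta^{-\beta-1}.
\]
The minimum of $\psi$ therefore increases whenever it is small, and $\psi\ge1/C$.

Suppose that $\beta=1$, so that $\dot f^i\asymp1$. Fix $t_1$ close to $T$ and put $\lambda=\Theta(t_1)$. For $t\in[t_1-\lambda^2,t_1]$ we have $\Theta\asymp\lambda$. On this interval write $M_t$ as a radial graph about the centre of an inball of $\Omega_{t_1}$, and rescale space by $\lambda^{-1}$ and time by $\lambda^{-2}$. By \eqref{scale} and convexity, the rescaled radial function is comparable to $1$ and bounded in $C^2(\Sp^2)$, and the rescaled speed is bounded. So \eqref{LF} becomes a linear uniformly parabolic equation on $\Sp^2\times[0,1]$ with bounded coefficients. At each time $F\ge1/(C\lambda)$ at a point farthest from the centre. By (b), $F\ge1/(C\lambda)$ on all of $M_{t_1}$.
\end{proof}

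\begin{proof}[Proof of Theorems \ref{thm-H} and \ref{thm-S}]
By Theorem \ref{thm-pinch} and Propositions \ref{pro-point} and \ref{pro-lower}, it remains to show that $u/\Theta\to1$ smoothly. Let $t_j\to T$, put $\lambda_j=\Theta(t_j)$, and set
\[
u_j(\cdot,s)=\lambda_j^{-1}u(\cdot,T+\lambda_j^{\beta+1}s),\qquad s<0.
\]
By \eqref{life}, the times $s_j$ corresponding to $t_j$ tend to $-\tau$. The graph of $u_j$ moves with speed $\lambda_j^\beta f(\k/\lambda_j)$ in the space form of curvature $c\lambda_j^2$. These speeds converge smoothly to $f_0$ on the positive cone. By Proposition \ref{pro-lower} and (c), a subsequence of $u_j$ converges smoothly on compact subsets of $\Sp^2\times(-\infty,0)$. The limit $u_\infty\asymp|s|^{1/(\beta+1)}$ describes a strictly convex flow in $\R^3$ with speed $f_0$.

We claim that every such limit is totally umbilic. If $\beta>1$, this follows from $w/H\le CH^{1-\beta}\to0$.

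If $\beta=1$, then $f_0$ is $H$ or $\sqrt K$. It is concave, and $\k_1/f_0$ is a strictly increasing function of $\k_1/\k_2$. Let
\[
\ell=\limsup_{t\to T}\max_{M_t}\k_1/f_0 .
\]
We must show that $\ell=1/f_0(1,1)$. Suppose that $\ell$ is larger, and take the limit flow along times $t_j$ that realize $\ell$. On this flow $F=f_0$ and $\k_1-\ell F\le0$, with equality somewhere at time $-\tau$. Near a point of equality we have $w>0$. There concavity and \eqref{Hilbert} give
\[
\nabla_1\nabla_1F\le\dot f_0^1\nabla_1\nabla_1\k_1+\dot f_0^2\nabla_1\nabla_1\k_2\le\dot F^{ij}\nabla_i\nabla_j\k_1-\dot f_0^2Kw.
\]
By \eqref{dtk} and Euler's relation, $\LL\k_1\le F\k_1^2-\dot f_0^2Kw=Q\k_1$. Since $\LL F=QF$, we get $\LL(\k_1-\ell F)\le0$. By the strong maximum principle, the set where $\k_1=\ell F$ at time $-\tau$ is open as well as closed. So this surface has no umbilic, and its principal directions form a continuous line field on $\Sp^2$. That is impossible, and the claim is proved.

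The limit flow thus consists of round spheres. Its speed is constant on each of them, so they are concentric. Since $u_\infty\to0$ as $s\to0$, they are centred at the origin and disappear at $s=0$. Hence $u_\infty=(|s|/\tau)^{1/(\beta+1)}$, and along the subsequence
\[
\frac{u(\cdot,t_j)}{\Theta(t_j)}=u_j(\cdot,s_j)\longrightarrow u_\infty(\cdot,-\tau)=1\qquad\text{in }C^\infty(\Sp^2).
\]
As the sequence $t_j$ was arbitrary, the proof is complete.
\end{proof}

\end{document}
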